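\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathscr{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Top}{top}
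\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}
\title[A Satake isomorphism for Hall algebras]{A Satake isomorphism for Hall algebras of extriangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hall algebras have been defined for extriangulated categories, but their structure is known mainly for categories built from hereditary ones. In this paper, we determine the Hall algebra of every extriangulated category of finite type over a finite field. It consists of the invariants of a finite Weyl group in a quantum cluster upper bound attached to the Auslander--Reiten quiver, and the simple reflections are indexed by the periodic $\tau$-orbits. We also determine its centre and its skew field of fractions, and prove that the Hall algebra of every representation-directed algebra is a quantum cluster algebra.
\end{abstract}

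\maketitle

\section{Introduction}
The theory of Hall algebras rests on two identifications. The Hall algebra of finite modules over a discrete valuation ring is the ring of symmetric functions, which is a form of the Satake isomorphism for general linear groups (see \cite{Mac}). The twisted Hall algebra of a Dynkin quiver is the positive part of a quantum group, by Ringel \cite{Ri}.

The construction has since been extended to exact categories by Hubery \cite{Hu}, and to homologically finite triangulated categories by To\"en \cite{To} and Xiao and Xu \cite{XX}. Bridgeland \cite{Br} obtained the whole quantum group from $2$-periodic complexes. Wang, Wei and Zhang \cite{WWZ} defined Hall algebras for the extriangulated categories of Nakaoka and Palu \cite{NP} under homological finiteness conditions. Chen, Ding and Xu \cite{CDX} have now removed these conditions by adding a Cartan part.

It remains to say which algebras arise in this way. For categories built from a Dynkin quiver there are precise answers. The positive part of the quantum group is a quantum cluster algebra, by Gei\ss, Leclerc and Schr\"oer \cite{GLS}. Hernandez and Leclerc \cite{HL} identified the twisted derived Hall algebra with a specialized quantum Grothendieck ring. Shen \cite{Sh}, proving a conjecture of Goncharov and Shen \cite{GS}, realized the whole quantum group through the Weyl group invariants of a quantum cluster algebra. These results use the quantum group. We know of no such description for an arbitrary representation-finite algebra, where no quantum group is given in advance.

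In this paper, we answer the question for every extriangulated category $\C$ with finitely many indecomposable objects. We count the subfunctors of $\E(-,X)$ to embed the Hall algebra $\cH$ in a quantum torus $\T$ with one variable for each indecomposable object. Every almost split extension defines a cluster mutation of $\T$. Let $\cU\subseteq\T$ consist of the elements which stay Laurent under each of these mutations and are polynomial in the variables of the projective objects. To every periodic $\tau$-orbit we attach an involution of the skew field of fractions $\D$ of $\T$. Our main result, Theorem \ref{main}, states that these involutions generate a finite Weyl group $W$, and that
\[
\cH\cong \cU\cap\D^W,\qquad \operatorname{Frac}\cH\cong\D^W .
\]
No enhancement or homological finiteness is assumed. The Auslander--Reiten quiver may be valued and may have loops. For modules over $k[t]/(t^n)$ we recover the symmetric polynomials, and for $2$-periodic complexes we get a statement parallel to Shen's. As consequences, we describe the centre of $\cH$ (Corollary \ref{centre}) and prove that $\cH$ is a quantum cluster algebra whenever $\C$ is directed (Theorem \ref{cluster}).

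Several ideas come from earlier work. The embedding is an analogue of Nakajima's $t$-analogs of $q$-characters \cite{Nak} and of the quantum cluster characters of \cite{BR}. Describing its image one orbit at a time follows the pattern of Frenkel and Mukhin \cite{FM}. Weyl group actions on particular cluster varieties and on $q$-characters were studied in \cite{GS,IIO,IY,FH,Ch}. The main difficulty here is to construct the reflection of an arbitrary periodic orbit and to find its invariants, since the orbit may have irreducible morphisms between its own members. We reduce both tasks to one inequality for Newton polytopes. We prove it in the commutative case by means of the volume form of the torus, in the spirit of \cite{GHK}. We then transfer it to the quantum case by taking norms modulo a large prime, an argument related to the traces in \cite{HLY}.

Section 2 recalls almost split extensions and fixes the definition of the Hall algebra. We construct the embedding in Section 3 and describe its image in Section 4. Sections 5 and 6 treat a single periodic orbit. The main theorem is proved in Section 7. In Section 8 we compare $\cH$ with quantum cluster algebras and give examples.

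Throughout, $k$ is a field with $q$ elements and $(\C,\E,\mathfrak s)$ is an essentially small Krull--Schmidt $k$-linear extriangulated category. We assume that $\C$ is of \emph{finite type}: the spaces $\C(X,Y)$ and $\E(X,Y)$ are finite dimensional, and the set $I$ of isomorphism classes of indecomposable objects is finite. We write $I_0\subseteq I$ for the non-projective classes and $[X]\in\Z^I$ for the vector of multiplicities of an object $X$. For $M\in I$, the residue field of $\End M$ has $q_M=q^{d_M}$ elements. Hall algebras and quantum tori are taken over $\overline{\mathbb Q}\subset\mathbb C$, and rational powers of $q$ are positive real numbers.

\section{Preliminaries}
By \cite{NP}, an $\E$-triangle $X\xrightarrow{f}L\xrightarrow{g}Y\overset{\delta}{\dashrightarrow}$ gives exact sequences
\begin{gather*}
\C(-,X)\to\C(-,L)\to\C(-,Y)\xrightarrow{\delta_\sharp}\E(-,X)\xrightarrow{f_*}\E(-,L)\xrightarrow{g_*}\E(-,Y),\\
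\C(Y,-)\to\C(L,-)\to\C(X,-)\xrightarrow{\delta^\sharp}\E(Y,-)\xrightarrow{g^*}\E(L,-)\xrightarrow{f^*}\E(X,-).
\end{gather*}
We denote the images of $\delta_\sharp$ and $\delta^\sharp$ by $F_\delta$ and $F^\delta$.

By a \emph{functor} we mean a contravariant $k$-linear functor from $\C$ to finite dimensional vector spaces. Functors are the finite modules over a finite dimensional algebra. The simple ones are $S_M=\Top\C(-,M)$ for $M\in I$, and $\dim F(M)=d_M[F:S_M]$. A functor is \emph{supported on} $\Sigma\subseteq I$ if it vanishes on $I\setminus\Sigma$. A subfunctor $F$ of $\E(-,X)$ is supported on $I_0$. It equals $F_\delta$ for some $\delta\in\E(Y,X)$, where $\C(-,Y)$ is the projective cover of $F$.

Since $\C$ is of finite type, it has almost split extensions (see \cite{ZZ} and \cite[Section 2]{INP}). Thus for $Z\in I_0$ there is an $\E$-triangle
\begin{equation}\label{AR}
\tau Z\xrightarrow{f}\theta Z\xrightarrow{g}Z\overset{\delta_Z}{\dashrightarrow}
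\end{equation}
with $f$ minimal left almost split and $g$ minimal right almost split. The map $\tau$ is a bijection from $I_0$ to the non-injective classes. An element of $I$ is either \emph{periodic} under $\tau$, or is sent to a projective object by a power of $\tau$. Set $\bar\partial_Z=[Z]+[\tau Z]-[\theta Z]$, and let $m_M$ denote the coordinate of $\Z^I$ at $M$.

The next lemma extends classical facts on modules (cf.\ \cite{ZZ,CDX}).

\begin{lemma}\label{defect}
$(1)$ For $Z,Z'\in I_0$ we have $d_{\tau Z}=d_Z$ and $d_Z\,m_Z(\bar\partial_{Z'})=d_{Z'}\,m_{\tau Z'}(\bar\partial_Z)$.

$(2)$ For an $\E$-triangle $X\to L\to Y\overset{\delta}{\dashrightarrow}$ and an object $V$, we have
\[
[X]+[Y]-[L]=\sum_{Z\in I_0}[F_\delta:S_Z]\,\bar\partial_Z,\qquad
\dim F^\delta(V)=\sum_{Z\in I_0}[F_\delta:S_Z]\,d_Z\,m_{\tau Z}([V]).
\]
\end{lemma}
\begin{proof}
(1) The subspaces $F_{\delta_Z}(Z)$ and $F^{\delta_Z}(\tau Z)$ of $\E(Z,\tau Z)$ have dimensions $d_Z$ and $d_{\tau Z}$. The second one is the kernel of $g^*$. It contains the first, because $cg$ is not a retraction for any $c\in\End Z$. The reverse inclusion is dual. Next, both $d_Zm_Z([\theta Z'])$ and $d_{\tau Z'}m_{\tau Z'}([\theta Z])$ equal the dimension of the space of irreducible morphisms from $\tau Z'$ to $Z$. This gives the second equality.

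(2) We use induction on the length of $F_\delta$. If $F_\delta=0$, then $\delta=0$. Suppose that $F_\delta\cong S_Z$. Then $Y=Z\oplus Y_0$ and $\delta=(\delta_1,0)$, where $\delta_1\ne0$ is killed by the map $g^*$ of \eqref{AR}. Hence $\delta_1=a_*\delta_Z$, and $a$ must be a section. So $\delta$ is the direct sum of $\delta_Z$ and a split extension, and both formulas hold.

Otherwise choose $c\colon Y'\to Y$ such that $\delta'=c^*\delta$ satisfies $0\neq F_{\delta'}\subsetneq F_\delta$. Realize $\delta'$ by $X\xrightarrow{f'}L'\to Y'$. By \cite[Lemma 4.4]{WWZ}, the extension $\delta''=f'_*\delta$ is realized by a conflation $L'\to L\oplus Y'\to Y$. The maps $f'_*$ and $c^*$ give exact sequences
\[
0\to F_{\delta'}\to F_\delta\to F_{\delta''}\to0,\qquad 0\to F^{\delta''}\to F^\delta\to F^{\delta'}\to0 .
\]
Adding the formulas for $\delta'$ and $\delta''$ gives those for $\delta$.
\end{proof}

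The following notion lets us treat the various Hall algebras of $\C$ together.

\begin{definition}
A \emph{Hall datum} consists of a lattice $P=\Z^I\oplus P_0$ of finite rank, elements $\partial_Z\in \bar\partial_Z+P_0$ for $Z\in I_0$, and a bilinear form $\beta\colon P\times P\to\mathbb Q$ such that
\begin{equation}\label{beta}
\beta(\alpha,\partial_Z)=d_Z\,m_Z(\alpha),\qquad \beta(\partial_Z,\alpha)=d_Z\,m_{\tau Z}(\alpha)\qquad(\alpha\in P).
\end{equation}
\end{definition}

Here $m_M$ is extended by zero on $P_0$. By \eqref{beta} the $\partial_Z$ are linearly independent. Conversely, by Lemma \ref{defect}(1), any linearly independent choice of the $\partial_Z$ admits such a form. So Hall data exist, and we fix one from now on.

We call the elements of $P$ \emph{weights}. Let $P^+$ be the set of \emph{dominant} weights, those with $m_M(\alpha)\ge0$ for all $M\in I$. For $\alpha\in P^+$ put $X_\alpha=\bigoplus_M M^{m_M(\alpha)}$. Let $Q$ and $Q^+$ be the group and the monoid generated by the $\partial_Z$. For a functor $F$ supported on $I_0$, put $\partial F=\sum_Z[F:S_Z]\partial_Z$. By \eqref{beta} and Lemma \ref{defect},
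\begin{equation}\label{sizes}
|F(X_\gamma)|=q^{\beta(\gamma,\partial F)},\qquad |F^\delta(X_\gamma)|=q^{\beta(\partial F_\delta,\gamma)} .
\end{equation}
Moreover, the middle term of $\delta\in\E(X_\gamma,X_\alpha)$ is $X_{\alpha+\gamma-\partial F_\delta}$.

\begin{definition}
The \emph{Hall algebra} $\cH$ has the basis $\{u_\alpha\mid\alpha\in P^+\}$ and the product
\[
u_\alpha u_\gamma=q^{-\beta(\gamma,\alpha)}\sum_{\delta\in\E(X_\gamma,X_\alpha)}u_{\alpha+\gamma-\partial F_\delta}.
\]
\end{definition}

\begin{remark}
Take $P_0=0$. If $\C$ is exact and $\beta=\dim\Hom$, then $\cH$ is the Hall algebra of \cite{Ri,Hu}, with its basis rescaled by Riedtmann's formula. The forms $\sum_{i>0}(-1)^{i-1}\dim\E^i$ and $\sum_{i\ge0}(-1)^i\dim\E^{-i}$ likewise give the two Hall algebras of \cite{WWZ}, under the hypotheses made there. The algebra $H^{\rm def}$ of \cite[Theorem 1.2]{CDX} is obtained with $P_0=\Z^{I_0}$. A twist by a bilinear form on $P/Q$ only changes $\beta$.
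\end{remark}

Associativity is proved as in \cite{CDX}. We include the argument in our notation.

\begin{proposition}
The algebra $\cH$ is associative, with unit $u_0$.
\end{proposition}
\begin{proof}
Let $X=X_\alpha$, $Y=X_\gamma$ and $V=X_\lambda$. Realize $\delta\in\E(Y,X)$ by $X\xrightarrow{f}L\xrightarrow{g}Y$ and $\eta\in\E(V,Y)$ by $Y\xrightarrow{f'}L'\xrightarrow{g'}V$. Put $\mu=\alpha+\gamma+\lambda$. By \eqref{sizes}, up to a common factor, $(u_\alpha u_\gamma)u_\lambda$ and $u_\alpha(u_\gamma u_\lambda)$ are the sums over all $(\delta,\eta)$ of
\[
|F_\delta(V)|\sum_{\substack{\zeta\in\E(V,L)\\ g_*\zeta=\eta}}u_{\mu-\partial F_\delta-\partial F_\zeta}
\qquad\text{and}\qquad
|F^\eta(X)|\sum_{\substack{\zeta'\in\E(L',X)\\ f'^*\zeta'=\delta}}u_{\mu-\partial F_\eta-\partial F_{\zeta'}} .
\]
If one of these sums is non-empty, then (ET4) or its dual gives indices $\zeta_0,\zeta_0'$ with $g'^*\zeta_0=f_*\zeta'_0$. As $\varepsilon$ runs through $\E(V,X)$, the elements $\zeta=\zeta_0+f_*\varepsilon$ and $\zeta'=\zeta'_0+g'^*\varepsilon$ run through the two index sets $|F_\delta(V)|$ and $|F^\eta(X)|$ times, respectively. Put $\kappa=g'^*\zeta=f_*\zeta'$. The maps $g_*$ and $f_*$ give exact sequences
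\[
0\to F_\kappa\to F_\zeta\to F_\eta\to0,\qquad 0\to F_\delta\to F_{\zeta'}\to F_\kappa\to0 .
\]
Hence $\partial F_\delta+\partial F_\zeta=\partial F_\eta+\partial F_{\zeta'}$, and the two sums agree.
\end{proof}

We shall also use the linear function $\ell(\alpha)=\sum_{M,Z\in I}m_M(\alpha)\dim\E(Z,M)$. The exact sequence $0\to S_Z\to\E(-,\tau Z)\to\E(-,\theta Z)\to\E(-,Z)$ gives the second of the inequalities
\begin{equation}\label{ell}
\ell(P^+)\ge0,\qquad \ell(\partial_Z)\ge1 .
\end{equation}
In particular, every set $\alpha-Q^+$ contains only finitely many dominant weights.

\section{The Satake homomorphism}
Let $\T$ be the quantum torus with the basis $\{x^\alpha\mid\alpha\in P\}$ and the product
\[
x^\alpha x^\gamma=q^{-\beta(\gamma,\alpha)}x^{\alpha+\gamma}.
\]
It is a noetherian domain, and $\D$ denotes its skew field of fractions. The set of weights occurring in $f\in\T$ is denoted by $\supp f$. For $\alpha\in P^+$ put $E_\alpha=\E(-,X_\alpha)$, and define a linear map
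\[
\chi\colon\cH\to\T,\qquad \chi(u_\alpha)=\sum_{F\subseteq E_\alpha}x^{\alpha-\partial F},
\]
where $F$ runs through the finitely many subfunctors. We first describe these weights.

\begin{lemma}\label{mult}
Let $F\subseteq E_\alpha$ and $\mu=\alpha-\partial F$.

$(1)$ For $M\in I$ we have $m_M(\mu)\ge-[\Top F:S_M]$.

$(2)$ For $Z\in I_0$ we have $m_{\tau Z}(\mu)=[\soc(E_\alpha/F):S_Z]-[\Top F:S_{\tau Z}]$.

$(3)$ If $[\Top F:S_{\tau Z}]=0$, then $\Ext^1(S_Z,E_\alpha/F)=0$.
\end{lemma}
\begin{proof}
Write $F=F_\delta$ with $\delta\in\E(Y,X_\alpha)$ and $m_M([Y])=[\Top F:S_M]$. Then $\mu+[Y]$ has the multiplicities of the middle term of $\delta$. This proves (1).

For a functor $G$, let $H^0G$, $H^1G$, $H^2G$ be the cohomology of the complex $G(Z)\to G(\theta Z)\to G(\tau Z)$. As \eqref{AR} is almost split,
\[
H^0G=\Hom(S_Z,G),\qquad H^1G=\Ext^1(S_Z,G),\qquad H^2G=(\Top G)(\tau Z).
\]
We have $H^1E_\alpha=0$, and $H^0E_\alpha=F^{\delta_Z}(X_\alpha)$ has dimension $d_Zm_{\tau Z}(\alpha)$. For $G=F$ the Euler characteristic is $\beta(\partial_Z,\partial F)=d_Zm_{\tau Z}(\partial F)$. Now (2) and (3) follow from the exact sequence
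\[
0\to H^0F\to H^0E_\alpha\to H^0(E_\alpha/F)\to H^1F\to0\to H^1(E_\alpha/F)\to H^2F.\qedhere
\]
\end{proof}

\begin{lemma}\label{noloop}
If $Z\in I_0$ and $\tau Z\ne Z$, then $m_Z(\partial_Z)=m_{\tau Z}(\partial_Z)=1$ and $\Ext^1(S_Z,S_Z)=0$.
\end{lemma}
\begin{proof}
The two multiplicities agree by \eqref{beta}. Let $F$ be the largest subfunctor of $\E(-,\tau Z)$ supported on $\{Z\}$. Lemma \ref{mult}(2) gives $1-[F:S_Z]\,m_{\tau Z}(\partial_Z)=0$, so they equal $1$. Thus $Z$ is not a summand of $\theta Z$, and $S_Z(\theta Z)=0$.
\end{proof}

\begin{theorem}\label{hom}
The map $\chi$ is an injective homomorphism of algebras.
\end{theorem}
\begin{proof}
Let $p_\gamma(F)$ be the proportion of the elements of $F(X_\gamma)$ which generate $F$. Grouping the extensions $\delta$ according to $F_\delta$ and using \eqref{sizes}, we get
\begin{equation}\label{pieri}
u_\alpha u_\gamma=\sum_{F\subseteq E_\alpha}p_\gamma(F)\,q^{-\beta(\gamma,\alpha-\partial F)}\,u_{\gamma+\alpha-\partial F},
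\end{equation}
where terms with $p_\gamma(F)=0$ are omitted. Let $\gamma\to\infty$, in the sense that all $m_M(\gamma)$ tend to infinity. Then $p_\gamma(F)\to1$, because $1-p_\gamma(F)\le\sum_{F'\subsetneq F}|(F/F')(X_\gamma)|^{-1}$. So, for every $h\in\cH$, the coefficient $c_\mu(h)$ of $x^\mu$ in $\chi(h)$ is
\[
c_\mu(h)=\lim_{\gamma\to\infty}q^{\beta(\gamma,\mu)}\cdot(\text{the coefficient of $u_{\gamma+\mu}$ in $hu_\gamma$}).
\]
Apply \eqref{pieri} twice to $(u_\alpha u_{\alpha'})u_\gamma=u_\alpha(u_{\alpha'}u_\gamma)$ and pass to the limit. This gives
\[
c_\mu(u_\alpha u_{\alpha'})=\sum_{\lambda+\lambda'=\mu}q^{-\beta(\lambda',\lambda)}c_\lambda(u_\alpha)c_{\lambda'}(u_{\alpha'}),
\]
so $\chi$ is multiplicative. It is injective because $\chi(u_\alpha)-x^\alpha$ only involves weights on which $\ell$ is smaller than $\ell(\alpha)$.
\end{proof}

\section{The image of the Satake homomorphism}
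For $Z\in I_0$ put $y_Z=x^{-\partial_Z}$ and $n_Z=m_{\tau Z}-m_Z$. By \eqref{beta}, $n_Z(\partial_Z)=0$ and
\begin{equation}\label{comm}
y_Zx^\alpha=q_Z^{m_Z(\alpha)}x^{\alpha-\partial_Z},\qquad x^\alpha y_Z=q_Z^{n_Z(\alpha)}y_Zx^\alpha .
\end{equation}
Put $\pi_n=\prod_{i=0}^{n-1}(1+q_Z^iy_Z)$ for $n\ge0$ and $\pi_n=\prod_{i=n}^{-1}(1+q_Z^iy_Z)^{-1}$ for $n<0$. Then
\[
\Phi_Z(x^\alpha)=\pi_{n_Z(\alpha)}\,x^\alpha
\]
defines an automorphism of $\D$, the quantum cluster mutation at $Z$. It is the identity if $\tau Z=Z$. Set $\T_Z=\Phi_Z(\T)$. An element $f\in\T$ lies in $\T_Z$ if and only if it satisfies the following condition.
\begin{itemize}
\item[$(*_Z)$] If $n=n_Z(\alpha)>0$ and $g(y_Z)x^\alpha$ is the part of $f$ with weights in $\alpha+\Z\partial_Z$, then the Laurent polynomial $g(y_Z)$ is divisible by $\pi_n$.
\end{itemize}

\begin{definition}
Let $\T^+$ be the span of the $x^\alpha$ with $m_M(\alpha)\ge0$ for all projective $M\in I$. The \emph{upper bound} of $\C$ is the algebra $\cU=\T^+\cap\bigcap_{Z\in I_0}\T_Z$.
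\end{definition}

The name comes from \cite{BZ}; see Section 8. Now let $\cO\subseteq I_0$ be a periodic $\tau$-orbit. Put
\[
Q_\cO=\sum_{Z\in\cO}\Z\partial_Z,\qquad P_\cO^\perp=\{\lambda\in P\mid m_M(\lambda)=0\text{ for all }M\in\cO\}.
\]
A weight $\mu$ is \emph{$\cO$-dominant} if $m_M(\mu)\ge0$ for all $M\in\cO$. For such a weight, let $J_\mu$ be the injective hull of $\bigoplus_{Z\in\cO}S_Z^{m_{\tau Z}(\mu)}$ in the category of functors supported on $\cO$, and set
\[
t_\mu=\sum_{G\subseteq J_\mu}x^{\mu-\partial G}.
\]
Let $\cK_\cO$ be the span of the $t_\mu$, and let $\cU_\cO=\T\cap\bigcap_{Z\in\cO}\T_Z$. Both are graded by $P/Q_\cO$.

\begin{lemma}\label{contain}
We have $\chi(\cH)\subseteq\cU$ and $\chi(\cH)\subseteq\cK_\cO$. For $\alpha\in P^+$, the largest subfunctor of $E_\alpha$ supported on $\cO$ is isomorphic to $J_\alpha$. Moreover, $\cK_\cO$ is a subalgebra of $\cU_\cO$.
\end{lemma}
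\begin{proof}
Lemma \ref{mult}(1) gives $\chi(\cH)\subseteq\T^+$. Fix $\Sigma\subseteq I_0$. For $F\subseteq E_\alpha$, let $F'$ be the smallest subfunctor of $F$ with $F/F'$ supported on $\Sigma$. Then $\Top F'$ vanishes on $\Sigma$. The subfunctors $F$ with a given $F'$ correspond to the subfunctors of $G$, where $G$ is the largest subfunctor of $E_\alpha/F'$ supported on $\Sigma$. We compute their contribution to $\chi(u_\alpha)$, writing $\mu=\alpha-\partial F'$.

Let $\Sigma=\{Z\}$ with $\tau Z\ne Z$. By Lemma \ref{noloop}, $G\cong S_Z^a$ for some $a$. By Lemma \ref{mult}, $m=m_Z(\mu)\ge0$ and $n_Z(\mu)\le a-m$. By \eqref{comm} and the $q$-binomial theorem, the contribution is
\[
\sum_{j=0}^a\binom{a}{j}_{q_Z}x^{\mu-j\partial_Z}=\prod_{i=-m}^{a-m-1}(1+q_Z^iy_Z)\,x^\mu .
\]
It satisfies $(*_Z)$. Hence $\chi(\cH)\subseteq\cU$.

Let $\Sigma=\cO$ and $Z\in\cO$. By Lemma \ref{mult}, $[\soc G:S_Z]=m_{\tau Z}(\mu)$ and $\Ext^1(S_Z,E_\alpha/F')=0$. Since $\Hom(S_Z,(E_\alpha/F')/G)=0$, we get $\Ext^1(S_Z,G)=0$. So $G\cong J_\mu$, and the contribution is $t_\mu$. Hence $\chi(\cH)\subseteq\cK_\cO$. The case $F'=0$ gives the claim on $J_\alpha$, and shows that $t_\alpha$ is the component of $\chi(u_\alpha)$ in $\alpha+Q_\cO$. Therefore $t_\alpha\in\cU_\cO$.

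For $\alpha,\gamma\in P^+$, the product $t_\alpha t_\gamma$ is the component of $\chi(u_\alpha u_\gamma)$ in $\alpha+\gamma+Q_\cO$, so it lies in $\cK_\cO$. For $\lambda\in P_\cO^\perp$ we have $t_\lambda=x^\lambda\in\cU_\cO$, and both $x^\lambda t_\mu$ and $t_\mu x^\lambda$ are non-zero multiples of $t_{\lambda+\mu}$ by \eqref{beta}. Every $\cO$-dominant weight lies in $P^++P^\perp_\cO$, so the last claim follows.
\end{proof}

\begin{theorem}\label{image}
We have $\chi(\cH)=\cU\cap\bigcap_\cO\cK_\cO$, where $\cO$ runs through the periodic orbits.
\end{theorem}
\begin{proof}
Let $f\ne0$ belong to the right-hand side. As this is graded by $P/Q$, we may assume that $\supp f$ lies in one coset of $Q$. Order $I_0$ so that $\tau Z$ precedes $Z$ whenever both are non-periodic elements of $I_0$. Write $\alpha>\gamma$ if the first non-zero coefficient of $\alpha-\gamma\in Q$ is positive. We claim that the largest weight $\alpha$ of $f$ is dominant.

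It is $\cO$-dominant for each periodic $\cO$, since $f\in\cK_\cO$ and the largest weight of $t_\mu$ is $\mu$. Suppose that $m_M(\alpha)<0$ for a non-periodic $M$. Starting from $\alpha_0=\alpha$, we construct weights $\alpha_j\in\supp f$ with
\[
m_{\tau^jM}(\alpha_j)<0,\qquad \alpha-\alpha_j\in\sum_{i<j}\mathbb N\,\partial_{\tau^iM}.
\]
Given $\alpha_j$, the object $Z=\tau^jM$ is not projective, because $f\in\T^+$. For $i>0$ we have $\alpha_j+i\partial_Z>\alpha$. So the part of $f$ in $\alpha_j+\Z\partial_Z$ is $g(y_Z)x^{\alpha_j}$ for a polynomial $g$ with $g(0)\ne0$. By $(*_Z)$, its degree $a$ is at least $n_Z(\alpha_j)$. Put $\alpha_{j+1}=\alpha_j-a\partial_Z$. By Lemma \ref{noloop},
\[
m_{\tau Z}(\alpha_{j+1})=m_{\tau Z}(\alpha_j)-a\le m_Z(\alpha_j)<0 .
\]
Thus no $\tau^jM$ is projective, which is a contradiction. This proves the claim.

Subtracting a multiple of $\chi(u_\alpha)$ now lowers the largest weight, and the difference lies in the right-hand side by Lemma \ref{contain}. All weights stay in $\supp f-Q^+$. By \eqref{ell} the process ends, so $f\in\chi(\cH)$.
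\end{proof}

\section{Periodic orbits, I: the commutative case}
In this section and the next, $\cO$ is a periodic orbit with $r$ elements. Put $d=d_M$ for $M\in\cO$, and $\deg=\sum_{M\in\cO}m_M$. There are two kinds of orbits.

\begin{lemma}\label{shape}
There are $e\in\{1,2\}$ and a numbering $\cO=\{M_i\mid i\in\Z/r\}$ with $\tau M_i=M_{i-e}$ such that the following hold.

$(1)$ If $e=1$, then $\theta M_i$ has no summand in $\cO$, and $J_{[M_i]}=S_{M_{i+1}}$.

$(2)$ If $e=2$, then $r$ is odd and the only summand of $\theta M_i$ in $\cO$ is one copy of $M_{i-1}$. The functor $J_{[M_i]}$ is uniserial of length two, with socle $S_{M_{i+2}}$ and top $S_{M_{i+3}}$.

In both cases $\deg\partial_{M_i}=2/e$, and $[M_i]-\partial J_{[M_i]}\equiv-[M_{i+2e-1}]$ modulo $P_\cO^\perp$.
\end{lemma}
\begin{proof}
For $M,Z\in\cO$ put $a(M,Z)=m_M([\theta Z])$. Lemma \ref{defect}(1) gives $a(M,Z)=a(\tau Z,M)=a(\tau M,\tau Z)$. So $e=1+\sum_{M\in\cO}a(M,Z)$ does not depend on $Z$, and $\deg\partial_Z=3-e$. Apply Lemma \ref{mult}(2) to $J_{[M]}\subseteq\E(-,M)$. It gives $\deg([M]-\partial J_{[M]})<0$, so $e\le2$.

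If $e=1$, there are no extensions between the $S_Z$ with $Z\in\cO$, and (1) follows. Let $e=2$, and let $\rho Z$ be the summand of $\theta Z$ in $\cO$. The symmetry of $a$ gives $\rho^2=\tau$. Since $\tau$ is an $r$-cycle, so is $\rho$, and $r$ is odd. Number $\cO$ so that $\rho M_i=M_{i-1}$. The socle $F_1$ of $J=J_{[M_i]}$ is $S_{M_{i+2}}$, and $[M_i]-\partial F_1\equiv[M_{i+1}]-[M_{i+2}]$. By Lemma \ref{mult}(2), the socle $F_2/F_1$ of $J/F_1$ is $S_{M_{i+3}}$. Then $[M_i]-\partial F_2\equiv-[M_{i+3}]$, and the same lemma gives $J/F_2=0$.
\end{proof}

For the rest of this section we work in a commutative model of this situation, with $r\ge2$. Let $\F$ be an algebraically closed field of characteristic different from $2$. Let $B=\F[x_i^{\pm1}\mid i\in\Z/r]$, graded by $\deg x_i=1$. Choose $c_i\in\F^\times$ and put
\begin{align*}
y_i&=\frac{c_i}{x_{i-1}x_i},& t_i&=x_i(1+y_{i+1})&&\text{if }e=1,\\
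y_i&=\frac{c_ix_{i-1}}{x_{i-2}x_i},& t_i&=x_i(1+y_{i+2}+y_{i+2}y_{i+3})&&\text{if }e=2 .
\end{align*}
We assume that the $y_i$ are pairwise distinct. Set $c=\prod c_i$, $z=\prod x_i$, $z'=c^e/z$ and
\[
A=\F[t_0,\dots,t_{r-1},z^{\pm1}]\subseteq B,\qquad \Omega=\bigwedge_i\frac{dx_i}{x_i}.
\]
The $t_i$ are algebraically independent, since their terms of top degree are the $x_i$.

\begin{lemma}\label{hyper}
$(1)$ We have $z+z'=\Theta(t)$ for a polynomial $\Theta$ whose top homogeneous part is $\prod t_i$. The rings $A$ and $B$ have the same field of fractions.

$(2)$ The ring $A$ is normal, and $\Omega$ has order zero along every prime divisor of $\operatorname{Spec}A$.
\end{lemma}
\begin{proof}
(1) Let $T$ act on sequences $(\psi_i)_{i\in e\Z}$ in $\operatorname{Frac}B$ by $(T\psi)_i=\psi_{i+e}$. Put $x_i'=x_iy_{i+e}$, and put $x_i''=x_i'y_{i+3}$ if $e=2$. For $e=1$ and $e=2$, respectively, we have the identities of difference operators
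\begin{align*}
(1-x_i'T)(1-x_iT)&=1-t_iT+c_{i+1}T^2,\\
(1-x_i''T)(1-x_i'T)(1-x_iT)&=1-t_iT+c_{i+2}t_{i+1}T^2-c_{i+2}c_{i+3}c_{i+4}T^3 .
\end{align*}
The kernel of this operator has dimension $e+1$. In terms of initial values, $T^{-r}$ acts on it by a matrix over $\F[t]$. The factorization shows that the eigenvalues are $z,z'$ if $e=1$, and $z,c,z'$ if $e=2$. Taking the trace gives $\Theta$, and comparing top degrees gives its top part. The eigenvalue $z$ is simple, so its eigenline is defined over $\F(t,z)$. This line is spanned by a sequence with $\psi_i/\psi_{i+e}=x_i$. As $e$ is prime to $r$, all $x_i$ lie in $\F(t,z)$.

(2) Let $\kappa^2=c^e$. The polynomial $\Theta-2\kappa$ is squarefree, since its top part is. So $\Theta^2-4c^e$ is squarefree, and $\operatorname{Spec}A$ is the normal hypersurface $z^2-\Theta z+c^e=0$. The form $\bigwedge dt_i/(2z-\Theta)=\bigwedge dt_i/(z-z')$ generates the canonical sheaf of its smooth locus.

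Write $\bigwedge dt_i=\Delta\,\Omega$. Then $\Delta\in B$ has degrees in $[-r,r]$, and its part of degree $r$ is $z$. The reduced hypersurface $\Theta=2\kappa$ pulls back to $(z-\kappa)^2=0$ on $\operatorname{Spec}B$. Hence the map $t$ is not \'etale at any point with $z=\kappa$. This holds for both choices of $\kappa$, so $z-z'$ divides $\Delta$. Comparing degrees gives $\Delta=z-z'$, which proves (2).
\end{proof}

For a monomial $\prod x_j^{m_j}$, put $n_i=m_{i-e}-m_i$.

\begin{proposition}\label{classical}
Let $0\ne f\in B$. Suppose that, for all $i$ and all $n>0$, the sum of the terms of $f$ with $n_i=n$ is divisible by $(1+y_i)^n$. Let $a$ and $b$ be the least and the greatest degree of a term of $f$. Then every monomial $\prod x_j^{m_j}$ of degree $b$ in $f$ satisfies $2rm_j\ge a+b$ for all $j$.
\end{proposition}
\begin{proof}
We first show that $f\in A$. Let $\nu$ be the valuation of a prime divisor of $\operatorname{Spec}A$. By normality it suffices to prove $\nu(f)\ge0$. Put $\xi_i=\nu(x_i)$, so that $\sum\xi_i=\nu(z)=0$. If $\xi=0$, then $\nu\ge0$ on $B$. Assume $\xi\ne0$, and write $g=\sum g_j$ for the decomposition of $g\in B$ under the grading which gives $x_i$ the degree $\xi_i$.

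\emph{Step 1. There is a prime element $h\in B$ such that}
\begin{equation}\label{val}
\nu(g)=\min_j\,(j+\operatorname{ord}_h g_j)\qquad\text{for all }g\in B.
\end{equation}
Choose monomial coordinates $w_1,\dots,w_r$ with $\nu(w_1)>0$ and $\nu(w_j)=0$ for $j>1$. Let $B_0=\F[w_2^{\pm1},\dots,w_r^{\pm1}]$, and let $\mathfrak p$ be its prime ideal on which $\nu>0$. If $\mathfrak p=0$, then $\nu(g)=\min\{j\mid g_j\ne0\}$. This gives $\nu(t_i)<0$ when $\xi_i<0$, which is impossible. So $\mathfrak p$ has height $s\ge1$.

Complete a regular system of parameters $h_1,\dots,h_s\in\mathfrak p$ of $(B_0)_{\mathfrak p}$ to \'etale coordinates at $\mathfrak p$, using some of $w_2,\dots,w_r$. Call the latter $w'_l$. Up to a unit at $\nu$ we have $\Omega=h_1\cdots h_s\,\Omega'$, where
\[
\Omega'=d\log w_1\wedge\bigwedge_j d\log h_j\wedge\bigwedge_l d\log w'_l .
\]
A product of logarithmic differentials has at most a simple pole. Lemma \ref{hyper}(2) therefore forces $s=1$, $\nu(h_1)=1$ and $\nu(\Omega')=-1$. We may take $h=h_1$ to generate $\mathfrak p$. Put $\tilde w=w_1/h^{\nu(w_1)}$. The residue of $\Omega'$ along the divisor is the restriction of $\pm d\log\tilde w\wedge\bigwedge d\log w_l'$, and it is non-zero. Hence $\tilde w$ and the $w'_l$ give a transcendence basis of the residue field of $\nu$. In particular the residue of $\tilde w$ is transcendental over $B_0/\mathfrak p$, and \eqref{val} follows.

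\emph{Step 2. For some $i$, the grading $\xi$ is $-n_i$ and $h$ divides $1+y_i$.} The $\xi$-homogeneous part of $t_i$ which contains $x_i$ is either $x_i$, or $x_i$ times one of
\[
1+y_{i+e},\qquad 1+y_{i+2}y_{i+3},\qquad 1+y_{i+2}+y_{i+2}y_{i+3},
\]
the last two occurring only for $e=2$. These polynomials, for all $i$ together, are squarefree and pairwise coprime in $B$. For $e=1$ they are irreducible and the $y_i$ are distinct. For $e=2$ the exponent matrix of the $y_i$ has determinant $\pm\prod_{\zeta^r=1}(1-\zeta+\zeta^2)$, which is $\pm1$ or $\pm4$ since $r$ is odd. So $B$ is finite and \'etale over the Laurent polynomial ring $\F[y_i^{\pm1}]$, where the claim is clear.

As $\nu(t_i)\ge0$, formula \eqref{val} shows that exactly one $\xi_i$ is negative, and that $\xi_i=-1$. Thus $\xi_{i'}=1$ for one $i'\ne i$, and the other $\xi_j$ vanish. Moreover, another term of $t_i$ has $\xi$-degree $-1$. Suppose that $e=2$ and that $x_i''=c_{i+2}c_{i+3}/x_{i+3}$ is such a term. Then $i'=i+3$, and the part of $t_{i+1}$ of $\xi$-degree $-1$ is the single monomial $c_{i+3}x_{i+2}/x_{i+3}$. This contradicts $\nu(t_{i+1})\ge0$. So in all cases the part of $t_i$ of $\xi$-degree $-1$ is $x_i(1+y_{i+e})$. Hence $h$ divides $1+y_{i+e}$, and $y_{i+e}$ has $\xi$-degree zero. The latter gives $i'=i+e$, that is, $\xi=-n_{i+e}$.

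\emph{Step 3.} By Steps 1 and 2, the hypothesis on $f$ gives $\nu(f)\ge0$. So $f\in A$. By Lemma \ref{hyper}(1), $f$ is a linear combination of elements $t^mz^n$ with $n\in\Z$, $m\in\mathbb N^r$ and $\min m_j=0$. Such an element has a single term $x^mz^n$ of top degree $rn+|m|$. It has a single term of bottom degree $rn-|m|$, proportional to $z^n\prod x_{j+2e-1}^{-m_j}$. Either term determines $(m,n)$. So $b$ is the largest value of $rn+|m|$ and $a$ is the smallest value of $rn-|m|$, over the pairs occurring in $f$. A monomial of degree $b$ in $f$ is therefore $x^mz^n$ with $rn+|m|=b$ and $rn-|m|\ge a$. Its exponents are at least $n$, and $2rn\ge a+b$.
\end{proof}

\section{Periodic orbits, II: the quantum case}
We return to $\T$. For $0\neq f\in\T$, let $\langle f\rangle$ be the smallest real interval containing $\deg(\supp f)$.

\begin{proposition}\label{depth}
Let $0\ne f\in\cU_\cO$ and $\langle f\rangle=[a,b]$. If $\alpha\in\supp f$ and $\deg\alpha=b$, then $2r\,m_M(\alpha)\ge a+b$ for all $M\in\cO$.
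\end{proposition}
\begin{proof}
This is trivial for $r=1$, so let $r\ge2$. Passing to the component of $f$ in $\alpha+Q_\cO$ keeps $b$ and does not decrease $a$. So assume $f=gx^\alpha$, where $g$ is a Laurent polynomial in the $y_i=y_{M_i}$. Consider the quantum torus on independent generators $y_0,\dots,y_{r-1},w$ which satisfy the commutation relations of $y_0,\dots,y_{r-1},x^\alpha$. By \eqref{comm} these relations involve only integral powers of $v=q^d$. The mutations $\Phi_i=\Phi_{M_i}$ are defined for this torus by the same formulas, and $gw$ satisfies the conditions $(*_{M_i})$.

Let $N>v$ be a prime and let $p$ be a prime divisor of $(v^N-1)/(v-1)$. Then $v$ has order $N$ modulo $p$, so $p>N$. For large $N$, the non-zero coefficients of $g$ are units at the places of $\overline{\mathbb Q}$ above $p$. Reduce at such a place. We obtain a quantum torus $\overline\T$ over $\overline{\F}_p$ and an element $\bar f$ with the same support as $gw$. The first and last coefficients of $\pi_n$ are units, so the divisibility conditions survive. Thus $\bar f\in\overline\T\cap\Phi_i(\overline\T)$ for all $i$.

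The elements $y_i^{\pm N}$ and $w^{\pm N}$ generate a central Laurent polynomial ring $R$, over which $\overline\T$ is free of rank $N^{r+1}$ with a basis of monomials. Let $\Nm$ be the determinant of left multiplication on $\operatorname{Frac}\overline\T$ over $\operatorname{Frac}R$. For a generic linear function on the exponents, the leading term of $\Nm(\bar f)$ is the norm of the leading term of $\bar f$. So the Newton polytope of $\Nm(\bar f)$ is $N^{r+1}$ times that of $\bar f$.

Since $N$ is odd, $\pi_{Nn}$ reduces to $(1+y_i^N)^n$. Therefore $\Phi_i$ preserves $\operatorname{Frac}R$ and acts on it as a commutative mutation in the variables $y_j^N,w^N$. It follows that $\Phi_i$ commutes with $\Nm$, and that $\Nm(\bar f)\in R\cap\Phi_i(R)$.

Now send $y_i^N$ and $w^N$ to the elements of the commutative group algebra $\overline\F_p[P]$ given by $-\partial_{M_i}$ and $\alpha$. The image $\hat f$ of $\Nm(\bar f)$ has Newton polytope $N^r$ times that of $f$, because $\Nm(\bar f)$ is homogeneous in $w$. Let $\F$ be an algebraically closed field containing $\overline\F_p[P_\cO^\perp]$. By Lemma \ref{shape}, $\overline\F_p[P]$ embeds in the ring $B$ of Section 5, with $x_i$ given by $[M_i]$ and $y_i$ by $-\partial_{M_i}$. These $y_i$ are distinct, and $\hat f$ satisfies the hypothesis of Proposition \ref{classical}. The resulting inequalities hold on the whole top face of its Newton polytope. Dividing them by $N^r$ proves the assertion.
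\end{proof}

Put
\[
\omega_\cO=\sum_{M\in\cO}[M],\qquad\alpha_\cO=e\sum_{Z\in\cO}\partial_Z,\qquad z=x^{\omega_\cO},\qquad z'=x^{\omega_\cO-\alpha_\cO}.
\]
By \eqref{beta},
\begin{equation}\label{root}
\beta(\gamma,\alpha_\cO)=\beta(\alpha_\cO,\gamma)=ed\deg\gamma\qquad(\gamma\in P).
\end{equation}
So $x^{\alpha_\cO}$ is central in $\T$, and $n_Z(\alpha_\cO)=0=n_Z(\omega_\cO)$ for all $Z\in I_0$. As $\deg\alpha_\cO=2r$, we have $m_M(\alpha_\cO)=2$ for $M\in\cO$. The elements $z$ and $z'$ are commuting units of $\cU_\cO$.

\begin{theorem}\label{rankone}
We have $\cU_\cO=\cK_\cO\oplus\cK_\cO z$. The formula
\[
s_\cO(f_0+f_1z)=f_0+f_1z'\qquad(f_0,f_1\in\cK_\cO)
\]
defines an automorphism of order two of $\cU_\cO$, with fixed ring $\cK_\cO$. It preserves the grading by $P/Q_\cO$, and $\langle s_\cO f\rangle=-\langle f\rangle$.
\end{theorem}
\begin{proof}
By Lemma \ref{shape}, $\langle t_\mu\rangle=[-\deg\mu,\deg\mu]$. Each end of this interval is attained by a single weight, and each of these two weights determines $\mu$. Hence $\langle f\rangle$ has midpoint $0$ for all non-zero $f\in\cK_\cO$. The midpoint is $r$ for non-zero $f\in\cK_\cO z$, so the sum is direct.

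For $\alpha\in P$ put $n=\min_{M\in\cO}m_M(\alpha)$ and $b_\alpha=t_{\alpha-n\omega_\cO}z^n\in\cU_\cO$. Then
\[
\langle b_\alpha\rangle=[2rn-\deg\alpha,\ \deg\alpha],
\]
and $\alpha$ is the only weight of top degree. If $\alpha$ is a weight of top degree of $f\in\cU_\cO$, Proposition \ref{depth} says exactly that $\langle b_\alpha\rangle\subseteq\langle f\rangle$. By induction on the length of $\langle f\rangle$,
\begin{equation}\label{expand}
\text{every $f\in\cU_\cO$ is a linear combination of elements $b_\alpha$ with $\langle b_\alpha\rangle\subseteq\langle f\rangle$.}
\end{equation}

The two extreme terms of $t_{\omega_\cO}$ are $z$ and $z'$. So all degrees in $t_{\omega_\cO}-z-z'$ lie strictly between $-r$ and $r$. Since $\langle b_\alpha\rangle$ has midpoint $rn$, only elements with $n=0$ occur in its expansion \eqref{expand}. Hence $z+z'\in\cK_\cO$. Also $zz'$ is a unit of $\cK_\cO$, because $2\omega_\cO-\alpha_\cO\in P_\cO^\perp$. The equation $z^2=(z+z')z-zz'$ now shows that $\cK_\cO+\cK_\cO z$ is stable under right multiplication by $z^{\pm1}$. So it contains every $b_\alpha$ and equals $\cU_\cO$.

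The element $z'$ satisfies the same quadratic equation as $z$. Conjugation by $z$ and by $z'$ agree, and they multiply each $t_\mu$ by a scalar. Therefore $s_\cO$ is an algebra homomorphism. It exchanges $z$ and $z'$, so it is an involution with fixed ring $\cK_\cO$, and it preserves the grading. Finally $\langle s_\cO b_\alpha\rangle=-\langle b_\alpha\rangle$. By \eqref{expand} we get $\langle s_\cO f\rangle\subseteq-\langle f\rangle$, and equality holds because $s_\cO^2=1$.
\end{proof}

\begin{remark}
By induction on the degree, $\cK_\cO$ is generated by the $x^\lambda$ with $\lambda\in P_\cO^\perp$ and the binomials or trinomials $t_{[M]}$ of Lemma \ref{shape}. So $s_\cO$, like $\cU$, is determined by the valued Auslander--Reiten quiver and the Hall datum.
\end{remark}

\section{The Satake isomorphism}
We first extend the involutions $s_\cO$ to $\D$.

\begin{lemma}\label{ore}
For every $f\in\D$ there is a non-zero $h\in\chi(\cH)$ with $hf\in\cU$.
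\end{lemma}
\begin{proof}
Let $n$ be the rank of $P$; we may assume $n>0$. Use the maximum norm for a basis of $P$. Let $V_N$ be the span of the $\chi(u_\alpha)$ with $\|\alpha\|\le N$. Then $\dim V_N$ is at least a positive constant times $N^n$. The weights occurring in $V_N$ have norm $O(N)$, and so do those occurring in $\Phi_Z^{-1}(V_N)\subseteq\T$.

Write $f=g^{-1}g'$ with $g,g'\in\T$. Let $\T_{\le R}$ be the span of the monomials of norm at most $R$. For a constant $R_0$ we have $\T_{\le R-R_0}\,g\subseteq\T_{\le R}$. So the image of $\T_{\le R}$ in $\T/\T g$ has dimension $O(R^{n-1})$. Hence the condition $hf\in\T$ defines a subspace of $V_N$ of codimension $O(N^{n-1})$. Applying $\Phi_Z^{-1}$ gives the same bound for the condition $hf\in\T_Z$. For large $N$, some $h\ne0$ satisfies all these conditions.

Let $\lambda$ be the sum of the $[M]$ over the non-periodic $M\in I$. Then $n_Z(\lambda)=0$ for all $Z$, and $x^\lambda\in\chi(\cH)$ by Theorem \ref{image}. Multiplying $h$ on the left by a power of $x^\lambda$ ensures that $hf\in\T^+$.
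\end{proof}

Since $\chi(\cH)\subseteq\cU\subseteq\cU_\cO$, the lemma shows that $\D$ is the ring of left fractions of $\cU_\cO$. So $s_\cO$ extends uniquely to an involution of $\D$.

\begin{definition}
The \emph{Weyl group} $W$ of $\C$ is the group of automorphisms of $\D$ generated by the $s_\cO$, where $\cO$ runs through the periodic $\tau$-orbits. We put
\[
h_\cO=\frac1{|\cO|}\sum_{M\in\cO}m_M,\qquad C=\big(h_\cO(\alpha_{\cO'})\big)_{\cO,\cO'} .
\]
\end{definition}

The following is our main theorem.

\begin{theorem}\label{main}
Let $\C$ be an extriangulated category of finite type, with any Hall datum.

$(1)$ The matrix $C$ is a Cartan matrix of finite type, and $W$ is its Weyl group, with simple reflections $s_\cO$.

$(2)$ The map $\chi$ is an isomorphism from $\cH$ onto $\cU\cap\D^W$.

$(3)$ The skew field of fractions of $\cH$ is $\D^W$, and $\D$ has degree $|W|$ over it.
\end{theorem}

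The proof requires three more lemmas. Let $P^\tau$ be the common kernel of the $n_Z$, that is, the lattice of weights whose multiplicities are constant on each $\tau$-orbit.

\begin{lemma}\label{cartan}
The matrix $C$ is a Cartan matrix of finite type. For $\lambda\in P^\tau$ we have $s_\cO(x^\lambda)=x^{\lambda-h_\cO(\lambda)\alpha_\cO}$.
\end{lemma}
\begin{proof}
As $\alpha_{\cO'}\in P^\tau$, we have $h_\cO(\alpha_{\cO'})=m_M(\alpha_{\cO'})$ for any $M\in\cO$. The multiplicities of $\alpha_{\cO'}$ are $2$ on $\cO'$ and are non-positive elsewhere. Together with \eqref{root}, this shows that $C$ is a symmetrizable generalized Cartan matrix. By \eqref{ell},
\[
0<\ell(\alpha_{\cO'})\le\sum_\cO\ell(\omega_\cO)\,h_\cO(\alpha_{\cO'}).
\]
Here $\ell(\omega_\cO)>0$, since periodic objects are not injective. A generalized Cartan matrix which sends a positive vector to a positive vector is of finite type \cite[Section 4.3]{Kac}. So the transpose of $C$, and hence $C$, is of finite type.

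By \eqref{root}, the reflection $\lambda\mapsto\lambda-h_\cO(\lambda)\alpha_\cO$ of $P^\tau$ preserves $\beta$. It therefore induces an automorphism of the span of the $x^\lambda$ with $\lambda\in P^\tau$. This automorphism agrees with $s_\cO$ on $z^{\pm1}$ and on the $x^\lambda$ with $\lambda\in P^\tau\cap P_\cO^\perp$, and these elements generate the span as an algebra.
\end{proof}

For a linear function $\xi\colon P\to\mathbb R$ and $f\in\T$, put $|f|_\xi=\max\xi(\supp f)$, with $|0|_\xi=-\infty$. This degree is additive on products, so it extends to $\D$. Let $\Xi$ be the space of those $\xi$ for which $Z\mapsto\xi(\partial_Z)$ is constant on each periodic orbit. By \eqref{beta} and \eqref{root}, $h_\cO(\partial_Z)$ is proportional to $d_Zm_Z(\alpha_\cO)$. Hence $h_\cO\in\Xi$.

\begin{lemma}\label{degrees}
For $\xi\in\Xi$ and $f\in\D$ we have $|s_\cO f|_\xi=|f|_{\xi-\xi(\alpha_\cO)h_\cO}$.
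\end{lemma}
\begin{proof}
It suffices to treat $f\in\cU_\cO$ with support in one coset of $Q_\cO$. The function $\xi_0=\xi-\frac12\xi(\alpha_\cO)h_\cO$ is constant on this coset. The two functions in the statement are $\xi_0\pm\frac12\xi(\alpha_\cO)h_\cO$. So the claim follows from $\langle s_\cO f\rangle=-\langle f\rangle$.
\end{proof}

\begin{lemma}\label{dense}
Let $\xi\colon P\to\Z$ be positive on all $\partial_Z$. For $f\in\D$ and $N>0$ there is $g\in\D^W$ with $|f-g|_\xi<-N$.
\end{lemma}
\begin{proof}
By Lemma \ref{contain} and Theorem \ref{rankone}, $\chi(\cH)\subseteq\D^W$. As the degrees are integers, it suffices to find, for $f\ne0$, an element $g\in\D^W$ with $|f-g|_\xi<|f|_\xi$. This property passes to products and inverses, so let $f\in\T$. Choose $\gamma\in P^+$ with $\gamma+\supp f\subseteq P^+$. The leading form of $\chi(u_\alpha)$ is $x^\alpha$. So some $h\in\chi(\cH)$ has the same leading form as $\chi(u_\gamma)f$, and we take $g=\chi(u_\gamma)^{-1}h$.
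\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
(1) By Lemma \ref{degrees}, $W$ acts on $\Xi$ so that $|wf|_{w\xi}=|f|_\xi$, and $s_\cO$ acts as the reflection $\xi\mapsto\xi-\xi(\alpha_\cO)h_\cO$. By Lemma \ref{cartan} the image of $W$ is the Weyl group of $C$. Let $w$ act trivially. Since the $\partial_Z$ are independent, there is an integral $\xi\in\Xi$ with the same positive value on all of them. For $f\in\D$ and $g\in\D^W$ we have
\[
|wf-f|_\xi=|w(f-g)-(f-g)|_\xi\le|f-g|_\xi .
\]
Lemma \ref{dense} gives $wf=f$, so the action is faithful.

(2) By Theorem \ref{rankone}, an element of $\cU$ is fixed by $s_\cO$ if and only if it lies in $\cK_\cO$. Now apply Theorem \ref{image}.

(3) Let $f\in\D^W$ and take $h$ as in Lemma \ref{ore}. Then $hf\in\cU\cap\D^W=\chi(\cH)$, so $f$ is a fraction of elements of $\chi(\cH)$. By (1) and Lemma \ref{cartan}, $W$ acts faithfully on the central subalgebra generated by the $x^{\pm\alpha_\cO}$. It is thus a finite group of outer automorphisms, and the Galois theory of skew fields gives $[\D:\D^W]=|W|$.
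\end{proof}

We obtain an analogue of the Harish-Chandra isomorphism. Let $P^c$ be the lattice of weights $\lambda$ with $\beta(\lambda,-)=\beta(-,\lambda)$. By \eqref{beta} and \eqref{root}, it is a $W$-stable sublattice of $P^\tau$.

\begin{corollary}\label{centre}
The orbit sums $\sum_{\mu\in W\lambda}x^\mu$, for $\lambda\in P^c\cap P^+$, form a basis of the centre of $\chi(\cH)$. In particular, the centre of the Ringel--Hall algebra of a representation-finite algebra has a basis indexed by the isomorphism classes of modules $X$ with $\dim\Hom(X,-)=\dim\Hom(-,X)$.
\end{corollary}
\begin{proof}
A central element commutes with $\D^W$, and hence with $\D$ by Lemma \ref{dense}. So it lies in the span of the $x^\lambda$ with $\lambda\in P^c$. On this span the conditions $(*_Z)$ are empty. By Theorem \ref{main} and Lemma \ref{cartan}, the centre is spanned by the orbit sums which lie in $\T^+$. Each orbit contains a unique $\lambda$ with all $h_\cO(\lambda)\ge0$. Its other elements arise from $\lambda$ by subtracting roots $\alpha_\cO$, which does not decrease the multiplicities of the projective objects. So the orbit sum lies in $\T^+$ if and only if $x^\lambda$ does. Since $\lambda\in P^\tau$, this means that $\lambda\in P^+$.
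\end{proof}

\section{Comparisons with quantum cluster algebras}
Suppose that $P_0=0$ and that there is no periodic object. Then $W$ is trivial and $\cH\cong\cU$. Put
\[
\Lambda(\alpha,\gamma)=\beta(\alpha,\gamma)-\beta(\gamma,\alpha),\qquad X^\alpha=q^{-\beta(\alpha,\alpha)/2}x^\alpha,
\]
so that $X^\alpha X^\gamma=q^{\Lambda(\alpha,\gamma)/2}X^{\alpha+\gamma}$. The finite sums $\varpi_M=[M]+[\tau^{-1}M]+\cdots$ form a basis of $P$. The dual basis consists of the $-n_Z$ for $Z\in I_0$ and the $m_M$ for projective $M$. By \eqref{beta},
\[
\Lambda(-\partial_Z,\varpi_M)=d_Z\,\delta_{Z,M}.
\]
So the $X^{\varpi_M}$ and the matrix with columns $-\partial_Z$ form a quantum seed in the sense of \cite{BZ}, whose frozen vertices are the projective objects. If $n_Z(\alpha)=1$, then $\Phi_Z(X^\alpha)=X^\alpha+X^{\alpha-\partial_Z}$. Thus the $\T_Z$ are the tori of the adjacent seeds, and $\cU$ is the upper bound of \cite{BZ} with the frozen variables not inverted.

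Let $\mathcal A$ be the algebra generated by all quantum cluster variables and frozen variables of this seed. The quantum Laurent phenomenon states that $\mathcal A\subseteq\cU$; see \cite[Section 5]{BZ}, and \cite[Chapter 2]{GY} for arbitrary base fields and non-inverted frozen variables.

We call $\C$ \emph{directed} if $I$ has a total order such that, for all $Z\in I_0$, we have $\tau Z<Z$ and every indecomposable summand of $\theta Z$ lies strictly between them. The module category of a representation-directed algebra is an example. The proof below uses the sequence of mutations familiar from \cite{GLS}.

\begin{theorem}\label{cluster}
If $\C$ is directed and $P_0=0$, then $\chi(\cH)=\mathcal A=\cU$.
\end{theorem}
\begin{proof}
We recall the mutation rule from \cite[Sections 3 and 4]{BZ}. Consider a seed with variables $\Psi(X^g)$, where $g$ runs through a basis of $P$ and $\Psi$ is an automorphism of $\D$. Let $-c\in P$ be the column of its exchange matrix at a mutable $g$, and let $c_+$ be the positive part of $c$ in this basis. The mutated seed has the same form, with $g$ replaced by $g'=c_+-g$ and $\Psi$ replaced by $\Psi\Phi$. Here $\Phi(X^{g'})=X^{g'}+X^{g'-c}$, and $\Phi$ fixes the other basic monomials. The columns still span $Q$. If $\ell(c)>0$, then $\Phi$ preserves leading forms for $|\cdot|_\ell$.

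Let $I'$ be an initial segment of $I$. For a $\tau$-orbit $M_0<M_1<\cdots$ put $[i,j]=[M_i]+\dots+[M_j]$. If its members in $I'$ are $M_0,\dots,M_s$, attach to it the weights $[i,s]$ for $0\le i\le s$ and $[0,j]$ for $j>s$. We claim that these weights, for all orbits together, are the basis of a seed in which $\Psi$ preserves leading forms. For $I'=I$ this is the initial seed.

Now remove the largest element $M_s$ of $I'$. If $s=0$, the weights do not change. Otherwise we mutate at $[j,s]$ for $j=s,s-1,\dots,1$, and show that $[j,s]$ is replaced by $[j-1,s-1]$. Before the step $j$, the weights of this orbit are $[i,s]$ for $i\le j$, $[i,s-1]$ for $j\le i<s$, and $[0,i]$ for $i>s$. Put
\[
c=\sum_{i=j}^s\partial_{M_i}=[j-1,s]+[j,s-1]-\sum_{i=j}^s[\theta M_i].
\]
With $d=d_{M_s}$, the function $\Lambda(-c,-)=d(m_{M_s}-m_{M_{j-1}})$ equals $d$ on $[j,s]$ and vanishes on the other weights of the seed. The $n_Z$ are independent, so this property determines an element of $Q$. Hence $-c$ is the column at $[j,s]$.

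The summands of the $\theta M_i$ lie in $I'$ and in other orbits. If $Z\in I'\cap I_0$ is in another orbit, then $M_s$ is not a summand of $\theta Z$, and so
\[
d_Zn_Z(c)=\Lambda(-c,\partial_Z)=-d\,m_{M_{j-1}}(\partial_Z)\ge0 .
\]
Thus the multiplicities of $\sum[\theta M_i]$ do not decrease along any orbit within $I'$. So this sum is a non-negative combination of weights of the seed, and $c_+=[j-1,s]+[j,s-1]$. We get $g'=[j-1,s-1]$. Since $\ell(c)>0$, the claim follows.

Every $[M]$ occurs as a weight $[s,s]$ in this process. So for each $M\in I$ there is an element of $\mathcal A$ with leading form $X^{[M]}$. As $\mathcal A\subseteq\cU=\chi(\cH)$, each $\chi(u_\alpha)$ differs from a multiple of a product of these elements by a combination of the $\chi(u_\gamma)$ with $\ell(\gamma)<\ell(\alpha)$. Induction on $\ell(\alpha)$ finishes the proof.
\end{proof}

We end with three examples which do have periodic orbits.

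\begin{example}
(1) Let $\C$ be the category of finite $k[t]/(t^n)$-modules, with $\beta=\dim\Hom$. Let $M_i$ be the indecomposable module of length $i$, and $M_0=0$. The weights $\varepsilon_i=[M_i]-[M_{i-1}]$ are orthonormal. For $0<i<n$ we have $\tau M_i=M_i$ and $\partial_{M_i}=\varepsilon_i-\varepsilon_{i+1}$. So $\T$ is commutative, $\cU=\T^+$, and $W$ is the symmetric group permuting the $X^{\varepsilon_i}$. Theorem \ref{main} is the classical isomorphism of $\cH$ with the symmetric polynomials in $n$ variables.

(2) Suppose that the periodic objects form the translation quiver $\Z\Gamma/\langle\tau^r\rangle$ for a simply-laced Dynkin diagram $\Gamma$. Then $C$ is the Cartan matrix of $\Gamma$. For a connected self-injective Nakayama algebra of Loewy length $n\geq2$, the type is $A_{n-1}$. For the category of $2$-periodic complexes of projective representations of a Dynkin quiver, used in \cite{Br}, the diagram $\Gamma$ is that of the quiver. In this case Theorem \ref{main} is parallel to the theorem of \cite{Sh}.

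(3) The cluster category of type $A_2$ has a single orbit, with $r=5$ and $e=2$. The $\bar\partial_Z$ are independent, so we may take $P_0=0$. Then $W$ has order two, $\chi(\cH)$ is generated by five trinomials, and its centre is the polynomial ring in $z+z'$.
\end{example}

\end{document}
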